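\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{A sharp Liouville theorem for the harmonic map heat flow\\ under super Ricci flow}
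\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the concave growth rates which force a space-time harmonic map from a backward super Ricci flow into a Cartan--Hadamard manifold to be constant, when the Ricci curvature is bounded above near the base point. The answer is an integral test, the same in every dimension $m\geq2$. In particular, growth $o(\sqrt{r\log\log r})$ is sufficient and growth $O(\sqrt{r\log\log r})$ is not. We deduce the test from a Liouville theorem valid on every complete backward super Ricci flow, in which growth is measured from the position of Brownian motion. By time reversal the results apply to ancient solutions of the harmonic map heat flow.
\end{abstract}

\section{Introduction}

Harmonic maps send Brownian motions to martingales, and many Liouville theorems for them reflect the long-time behaviour of Brownian motion. A model result is due to Cheng \cite{Cheng}: a harmonic map of sublinear growth from a complete manifold of non-negative Ricci curvature into a Cartan--Hadamard manifold is constant. For a time-dependent metric $g(t)$, $t\geq0$, the corresponding curvature condition is the backward super Ricci flow inequality $\partial_tg\leq\Ric$. The corresponding maps are the \emph{space-time harmonic} ones, which solve $\partial_tu+\frac12\Delta u=0$. They are the time reversals of ancient solutions to the harmonic map heat flow.

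Guo, Philipowski and Thalmaier \cite[Theorem~4.1]{GPT} proved that such a map into a Cartan--Hadamard manifold is constant if, for each point $x$, the Ricci curvature near $x$ is bounded uniformly in time and
\[
\dist\bigl(u(t,p),u(0,x)\bigr)\leq\varphi\bigl(d_{g(t)}(x,p)\bigr)\qquad\text{with }\varphi(r)=o(\sqrt r).
\]
The square root appears because Brownian motion may leave $x$ at linear speed. The same rate occurs in the work of Kuwae, Li, Li and Sakurai \cite{KLLS} on harmonic maps with a drift, when the drift Laplacian of the distance is only known to be bounded above. Kunikawa and Sakurai \cite{KS} obtained a sublinear condition in terms of Perelman's reduced distance, under sign conditions on the M\"uller quantity, the trace Harnack quantity and the trace of $\partial_tg$. On the other hand, separation of variables on the Bryant soliton of dimension $m\geq4$ gives drift-harmonic functions of the sublinear order $r^{(m-1)/(2m-4)}$; see Law \cite{Law} for a systematic study of such functions.

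In this paper we find the exact threshold. For concave $\varphi$, and in every dimension $m\geq2$, the Liouville property holds if and only if
\begin{equation}\label{test}
\int_1^\infty\exp\Bigl(-c\,\frac{\varphi(r)^2}{r}\Bigr)\,\frac{dr}{r}=\infty\qquad\text{for every }c>0
\end{equation}
(Theorem~\ref{main}). Here the curvature and growth conditions are imposed at a single point $x$. Thus $o(\sqrt r)$ can be relaxed to $o(\sqrt{r\log\log r})$, but not to $O(\sqrt{r\log\log r})$. For $m\geq5$ the test remains necessary if the conditions are imposed at every point, as in \cite{GPT}. The sufficiency of \eqref{test} follows from Theorem~\ref{intrinsic}, a theorem of Cheng's type which assumes nothing about the super Ricci flow except completeness. It also contains \cite[Theorem~2.1]{KS}.

Instead of estimating $du$, we study the distance between the images of two points. The underlying idea is Kendall's coupling by reflection \cite{Kendall}, extended to evolving metrics by Kuwada \cite{Kuwada}. We use it in the form of a two-point maximum principle, as Andrews and Clutterbuck \cite{AC} do, together with Bamler's variance bound \cite{Bamler}. The new point is that a bound on the oscillation of $u$ at time $t$ improves its Lipschitz constant at time $t/16$ by a small explicit factor. These gains accumulate when \eqref{test} holds, just as the rare large excursions of Brownian motion do in the law of the iterated logarithm.

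\section{Brownian motion under super Ricci flow}

Let $M$ be a connected manifold of dimension $m$ with a smooth family $(g(t))_{t\geq0}$ of complete metrics. We allow a smooth time-dependent vector field $Z$ as a drift, and we assume throughout that
\begin{equation}\label{srf}
\partial_tg+\Lie_Zg\leq\Ric_{g(t)}.
\end{equation}
The term \emph{backward super Ricci flow} refers to the case $Z=0$. Let $N$ be a Cartan--Hadamard manifold, that is, complete, simply connected and of non-positive sectional curvature. A smooth map $u\colon\R_+\times M\to N$ is \emph{space-time harmonic} if
\[
\partial_tu+\tfrac12\Delta_{g(t)}u+du(Z)=0,
\]
where $\Delta_{g(t)}u$ is the tension field.

\begin{remark}\label{gauge}
Suppose that $Z$ generates a family $\Phi_t$ of diffeomorphisms of $M$, with $\Phi_0=\mathrm{id}$. Then $\Phi_t^*g(t)$ is a complete backward super Ricci flow, and $u(t,\Phi_t(\cdot))$ is space-time harmonic for it, without drift.
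\end{remark}

\begin{notation}
We write $d_t$ for the distance of $g(t)$, fix $x\in M$ and put $\rho(t,p)=d_t(x,p)$. By completeness, $d$ is continuous and the sets $\{t\leq T,\ \rho\leq R\}$ are compact. Let
\[
\LL=\partial_t+\tfrac12\Delta_{g(t)}+Z.
\]
We call the diffusion $X$ generated by $\frac12\Delta_{g(t)}+Z$ Brownian motion, and put $P_{s,t}f(p)=\E_{s,p}[f(X_t)]$. Expectations without subscript refer to $X_0=x$. The letter $G$ denotes a standard normal variable.

For continuous $v$, the inequality $\LL v\leq c$ is meant in the barrier sense: for each point and each $\eps>0$ there is a smooth $\tilde v\geq v$ near the point such that $\tilde v=v$ and $\LL\tilde v\leq c+\eps$ at the point.
\end{notation}

All our barriers for the distance come from one construction. Let $p_0\neq q_0$, and let $\gamma\colon[0,\ell]\to M$ be a minimizing unit-speed $g(t_0)$-geodesic from $p_0$ to $q_0$, with a parallel orthonormal frame $e_1=\dot\gamma,e_2,\dots,e_m$. Choose continuous, piecewise smooth functions $\chi_0,\chi_1$ with $\chi_0(0)=\chi_1(\ell)=1$ and $\chi_0(\ell)=\chi_1(0)=0$. For small parallel fields $\xi,\xi'$ along $\gamma$, define $\tilde d(t,\exp_{p_0}\xi,\exp_{q_0}\xi')$ as the $g(t)$-length of the curve
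\[
r\mapsto\exp_{\gamma(r)}\bigl(\chi_0(r)\xi+\chi_1(r)\xi'\bigr),
\]
where $\exp$ refers to $g(t_0)$. Then $\tilde d$ is smooth near $(t_0,p_0,q_0)$, and $\tilde d\geq d$ with equality at that point. There, by the first variation formula and \eqref{srf},
\begin{equation}\label{first}
(\partial_t+Z_p+Z_q)\tilde d=\frac12\int_0^\ell(\partial_tg+\Lie_Zg)(e_1,e_1)\,dr\leq\frac12\int_0^\ell\Ric(e_1,e_1)\,dr.
\end{equation}
Given $\alpha_0,\alpha_1\in\R$, put $c_i(s)=(\exp_{p_0}(s\alpha_0e_i),\exp_{q_0}(s\alpha_1e_i))$ and $\chi=\alpha_0\chi_0+\alpha_1\chi_1$. Then $\tilde d(t_0,c_1(s))=\ell+(\alpha_1-\alpha_0)s$. For $i\geq2$ the first derivative along $c_i$ vanishes at $s=0$, and the second variation formula gives
\begin{equation}\label{second}
\sum_{i=2}^m\frac{d^2}{ds^2}\Big|_{s=0}\tilde d(t_0,c_i(s))=\int_0^\ell\bigl((m-1)\chi'^2-\chi^2\Ric(e_1,e_1)\bigr)\,dr.
\end{equation}

We shall refer to the following condition on a time interval $[0,T]$, with constants $r_0,K>0$:
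\begin{equation}\label{local}
\Ric_{g(t)}\leq K\ \text{ on }\{\rho\leq r_0\},\qquad |Z(t,x)|\leq K.
\end{equation}
It holds automatically on each bounded time interval, with $K$ depending on $T$.

\begin{lemma}[cf.\ {\cite[Lemma~8.3]{Perelman}}, \cite{KP}, {\cite[Section~3]{Bamler}}]\label{basic}
Brownian motion does not explode. Assume \eqref{local} on $[0,T]$. Then there is $C=C(m,K,r_0)$ such that
\begin{equation}\label{speed}
\E_{s,p}[\rho(t,X_t)]\leq\rho(s,p)+C(1+t-s),\qquad s\leq t\leq T,
\end{equation}
and there is a continuous function $Q\geq1+\rho^2$ on $[0,T]\times M$ with $\LL Q\leq-1$. Moreover, if $X,X'$ are independent Brownian motions starting at $x$, then
\begin{equation}\label{variance}
\E\bigl[d_t(X_t,X'_t)^2\bigr]\leq3mt\qquad\text{for all }t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
At a point with $\rho\geq r_0$, take $p_0=x$ and $\chi_1(r)=\min\{r/r_0,1\}$. By \eqref{first} and \eqref{second},
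\[
\LL\,\tilde d(\cdot,x,\cdot)\leq K+\frac12\int_0^{r_0}\bigl((m-1)\chi_1'^2+(1-\chi_1^2)\Ric(e_1,e_1)\bigr)\,dr\leq K+\frac{m-1}{2r_0}+\frac{Kr_0}2.
\]
Let $\hat\rho=\varsigma(\rho)$, where $\varsigma$ is smooth and convex, $\varsigma=2r_0$ on $[0,r_0]$ and $\varsigma(r)=r$ for $r\geq3r_0$. Then $\rho\leq\hat\rho\leq\rho+2r_0$, and for some $C\geq1$ we have $\LL\hat\rho\leq C$ and $\LL\hat\rho^2\leq C(1+\hat\rho^2)$. We may therefore take $Q=e^{2C(T-t)}(1+\hat\rho^2)$.

Next let $v\geq0$ satisfy $\LL v\leq c$, with a constant $c\geq0$, and let $\tau$ be the exit time from a smooth relatively compact domain. The maximum principle compares $v+c(t-\cdot)$ with the solution of the Dirichlet problem for $\LL$ with boundary values $v$. It gives
\begin{equation}\label{dynkin}
\E_{s,p}\bigl[v(t\wedge\tau,X_{t\wedge\tau})\bigr]\leq v(s,p)+c(t-s).
\end{equation}
With $v=Q$ this excludes explosion. With $v=\hat\rho$ and Fatou's lemma it gives \eqref{speed}.

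Finally take $\chi_0=\cos(\pi r/2\ell)$ and $\chi_1=\sin(\pi r/2\ell)$. Since $\chi_0^2+\chi_1^2=1$, the curvature terms in \eqref{first} and \eqref{second} cancel, and off the diagonal
\[
\bigl(\partial_t+\tfrac12\Delta_p+\tfrac12\Delta_q+Z_p+Z_q\bigr)d^2\leq\frac{(m-1)\pi^2}4+2\leq3m.
\]
Near the diagonal $d^2$ is smooth, and on it the left-hand side equals $2m$. Now \eqref{variance} follows from \eqref{dynkin} on $M\times M$.
\end{proof}

We also use the standard consequence of non-explosion that, for bounded continuous $f$, the function $P_{t,T}f$ is continuous for $t\leq T$ and is a smooth solution of $\LL v=0$ for $t<T$.

\section{A priori estimates}

For a map $u$ as above we put
\[
w(t,p,q)=\dist_N\bigl(u(t,p),u(t,q)\bigr).
\]
We estimate $w$ by a multiple of $d_t(p,q)$, up to an error which is small in the region where Brownian motion is likely to be.

\subsection{Estimation of the two-point function}

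\begin{proposition}[cf.\ \cite{AC,Kuwada}]\label{twopoint}
Let $u$ be continuous on $[s,T]\times M$ and space-time harmonic for $t<T$, with $w\leq C(1+\rho(t,p)+\rho(t,q))$. Suppose that
\[
w(T,p,q)\leq\min\{\Lambda d_T(p,q),A\}+\theta+h(p)+h(q),
\]
where $\Lambda,\theta\geq0$, $A\in(0,\infty]$ and $h\geq0$ is continuous. Then
\[
w(s,p,q)\leq\Lambda'd_s(p,q)+P_{s,T}h(p)+P_{s,T}h(q),
\]
where
\[
\Lambda'=\Lambda\,\PP\bigl\{2\Lambda\sqrt{T-s}\,|G|\leq A\bigr\}+\frac{\theta}{\sqrt{2\pi(T-s)}}.
\]
\end{proposition}

\begin{proof}
Let $\omega_T(r)=\sgn(r)(\min\{\Lambda|r|,A\}+\theta)$ and $\omega(t,r)=\E[\omega_T(r+2\sqrt{T-t}\,G)]$. For $t<T$ we have
\[
\partial_t\omega+2\partial_r^2\omega=0,\qquad\omega(t,0)=0,\qquad\partial_r\omega\geq0.
\]
Moreover $\partial_r\omega(s,r)\leq\partial_r\omega(s,0)=\Lambda'$, so that $\omega(s,r)\leq\Lambda'r$ for $r\geq0$. The function $\omega$ is lower semicontinuous on $[s,T]\times[0,\infty)$.

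Fix $\delta>0$. There is a compact set $\mathcal K\subset M$ such that $w\leq\delta Q(t,p)+\delta Q(t,q)$ unless both $p$ and $q$ lie in $\mathcal K$. Choose a continuous, compactly supported $h_0$ with $0\leq h_0\leq h$ and $h_0=h$ on $\mathcal K$. Put $B=P_{t,T}h_0+\delta Q$ and
\[
\Psi(t,p,q)=w(t,p,q)-\omega\bigl(t,d_t(p,q)\bigr)-B(t,p)-B(t,q).
\]
It suffices to show that $\Psi\leq0$, and then to let $\delta\to0$.

The function $\Psi$ is upper semicontinuous. It is non-positive outside $[s,T]\times\mathcal K^2$, at $t=T$, and wherever $w=0$. If it is positive somewhere, it therefore attains a positive maximum at a point $(t_0,p_0,q_0)$ with $t_0<T$ and $w>0$. In particular $p_0\neq q_0$, and $w$ is smooth near this point. Replace $d$ by the barrier $\tilde d$ with $\chi_1=r/\ell$ and $\chi_0=1-\chi_1$, and replace $Q$ by barriers at $(t_0,p_0)$ and $(t_0,q_0)$. The resulting smooth function $\tilde\Psi$ has a local maximum at $(t_0,p_0,q_0)$.

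Define $c_1$ with $(\alpha_0,\alpha_1)=(1,-1)$ and $c_2,\dots,c_m$ with $(\alpha_0,\alpha_1)=(1,1)$. At $(t_0,p_0,q_0)$ put
\[
\A f=(\partial_t+Z_p+Z_q)f+\frac12\sum_{i=1}^m\frac{d^2}{d\sigma^2}\Big|_{\sigma=0}f(t_0,c_i(\sigma)).
\]
Then $\A\tilde\Psi\leq0$. On the other hand, by the chain rule and the equation for $u$, the quantity $2\A w$ is a sum of values of the Hessian of $\dist_N$ on $N\times N$. Since $\dist_N$ is convex, $\A w\geq0$. By \eqref{first} and \eqref{second}, where now $\chi\equiv1$,
\[
\A\bigl[\omega(t,\tilde d)\bigr]\leq\partial_t\omega+2\partial_r^2\omega=0.
\]
Finally, $\A$ acts as $\LL$ on functions of $(t,p)$ alone or of $(t,q)$ alone, so the two terms coming from $-B$ contribute a strictly positive amount. Hence $\A\tilde\Psi>0$, a contradiction.
\end{proof}

\subsection{Estimation of the distance to Brownian motion}

\begin{corollary}[cf.\ \cite{HN} for Gaussian concentration under Ricci flow]\label{conc}
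Let $0\leq s<t$, and let $f\geq0$ be $1$-Lipschitz for $d_t$. Then $P_{s,t}f$ is finite and $1$-Lipschitz for $d_s$, and
\[
\E_{s,p}\Bigl[\exp\frac{(f(X_t)-P_{s,t}f(p))^2}{4t}\Bigr]\leq\sqrt2.
\]
\end{corollary}

\begin{proof}
Finiteness follows from \eqref{speed}. By truncation and Fatou's lemma we may assume that $f$ is bounded. Proposition~\ref{twopoint} with $N=\R$, $\Lambda=1$, $A=\infty$ and $\theta=h=0$ shows that $P_{r,t}f$ is $1$-Lipschitz for $r<t$. So the martingale $P_{r,t}f(X_r)$ has quadratic variation at most $t$, and $Y=f(X_t)-P_{s,t}f(p)$ satisfies $\E_{s,p}[e^{\lambda Y}]\leq e^{\lambda^2t/2}$ for all real $\lambda$. Substitute $\lambda=G/\sqrt{2t}$, with $G$ independent of $X$, and take expectations.
\end{proof}

The function which will replace $\rho$ is
\[
\beta_t(p)=\E\bigl[d_t(p,X_t)\bigr].
\]
It is $1$-Lipschitz for $d_t$, and
\begin{equation}\label{betarho}
|\beta_t(p)-\rho(t,p)|\leq\E[\rho(t,X_t)].
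\end{equation}
For $j\geq0$ let
\[
t_j=16^j,\qquad b_j=\beta_{t_j}/\sqrt{t_j},\qquad V_j=\exp(b_j^2/24),\qquad\kappa=2e^m.
\]

\begin{lemma}\label{lyap}
For $j\geq1$ we have $P_{t_{j-1},t_j}(V_j^2)\leq\kappa V_{j-1}$.
\end{lemma}

\begin{proof}
Write $s=t_{j-1}$ and $t=t_j$. By Corollary~\ref{conc},
\[
P_{s,t}\beta_t(p)\leq P_{s,t}\beta_t(X_s)+d_s(p,X_s).
\]
Taking expectations and using \eqref{variance}, we get $P_{s,t}\beta_t(p)\leq\sqrt{3mt}+\beta_s(p)$. Under $\PP_{s,p}$ put $Y=\beta_t(X_t)-P_{s,t}\beta_t(p)$. Then
\[
\frac{\beta_t(X_t)^2}{12t}\leq\frac{3m}4+\frac{b_{j-1}(p)^2}{64}+\frac{Y^2}{4t},
\]
and the claim follows from Corollary~\ref{conc}.
\end{proof}

\section{Liouville theorems}

We first measure growth from the position of Brownian motion, and then from a fixed point.

\subsection{Space-time harmonic maps of sublinear growth around Brownian motion}

\begin{theorem}\label{intrinsic}
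Assume \eqref{srf}, and let $u\colon\R_+\times M\to N$ be space-time harmonic. Suppose that
\begin{equation}\label{hyp}
\dist_N\bigl(u(t,p),u(t,q)\bigr)\leq a(t)+\eps(t)\bigl(\beta_t(p)+\beta_t(q)\bigr)
\end{equation}
for all $t,p,q$. Here $\eps>0$ is bounded and tends to $0$ as $t\to\infty$, and $a\geq0$ is non-decreasing and satisfies \eqref{test} in place of $\varphi$. Then $u$ is constant.
\end{theorem}

\begin{proof}
By \eqref{speed} and \eqref{betarho}, Proposition~\ref{twopoint} applies on every bounded time interval. Put $\eps_j=\eps(t_j)$ and $\psi_j=1+a(t_j)/\sqrt{t_j}$. On $[t_j,t_{j+1}]$ we have $a(t)^2/t\geq a(t_j)^2/(16t_j)$, so \eqref{test} gives
\begin{equation}\label{sum}
\sum_je^{-c\psi_j^2}=\infty\qquad\text{for every }c>0.
\end{equation}
Write $w_j=w(t_j,p,q)$, $d_j=d_{t_j}(p,q)$ and $D_j=\sqrt{t_j}\,(V_j(p)+V_j(q))$. Borrowing from \cite{HM} the idea of combining a distance with a Lyapunov function, we define
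\[
\Gamma_j=\inf\bigl\{\Lambda+8\kappa\eta:\ \Lambda,\eta\geq0,\ \ w_j\leq\Lambda d_j+\eta D_j\text{ on }M\times M\bigr\}.
\]
Since $b_j\leq3V_j^{1/2}$ and $V_j\geq1$, hypothesis \eqref{hyp} yields
\begin{equation}\label{upper}
\Gamma_j\leq8\kappa(\psi_j+3\eps_j)\leq C\psi_j.
\end{equation}

\emph{Step 1: passing from $t_j$ to $t_{j-1}$.}
Suppose that $w_j\leq\min\{\Lambda d_j,A\}+\eta D_j$. As $V_j\leq2\kappa+V_j^2/(8\kappa)$, we can apply Proposition~\ref{twopoint} with
\[
\theta=4\kappa\eta\sqrt{t_j},\qquad h=\eta\sqrt{t_j}\,V_j^2/(8\kappa).
\]
Using Lemma~\ref{lyap} and $t_j-t_{j-1}=15t_j/16$, we obtain
\[
w_{j-1}\leq\bigl(\Lambda\,\PP\{\Lambda\sqrt{t_j}\,|G|\leq A\}+2\kappa\eta\bigr)d_{j-1}+\frac\eta2D_{j-1}.
\]
Therefore
\begin{equation}\label{step}
\Gamma_{j-1}\leq\Lambda\,\PP\{\Lambda\sqrt{t_j}\,|G|\leq A\}+6\kappa\eta.
\end{equation}
Taking $A=\infty$ shows that the sequence $\Gamma_j$ is non-decreasing.

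\emph{Step 2: the gain.}
Assume, for a contradiction, that $\Gamma_j\geq\gamma>0$ for all large $j$. Distinguishing the cases $\eps_jb_j\leq\psi_j$ and $\eps_jb_j>\psi_j$, and using $b_j\leq3V_j^{1/2}$, we find
\[
\eps_jb_j\leq\psi_j+\delta_jV_j,\qquad\text{where }\delta_j=3\eps_j\exp\bigl(-\psi_j^2/(48\eps_j^2)\bigr).
\]
Hence \eqref{hyp} gives $w_j\leq3\psi_j\sqrt{t_j}+\delta_jD_j$. Let $(\Lambda,\eta)$ be any pair admissible in the definition of $\Gamma_j$, and let $\Gamma=\Lambda+8\kappa\eta\geq\gamma$. Then
\[
w_j\leq\min\{\Lambda d_j,3\psi_j\sqrt{t_j}\}+(\eta+\delta_j)D_j,
\]
and \eqref{step} gives
\[
\Gamma_{j-1}\leq\Gamma-\Lambda\,\PP\{\Lambda|G|>3\psi_j\}-2\kappa\eta+6\kappa\delta_j.
\]
Put $\pi_j=\PP\{|G|>6\psi_j/\gamma\}$. If $\Lambda\geq\Gamma/2$, the first subtracted term is at least $\pi_j\Gamma/2$. Otherwise the second is at least $\Gamma/8$. Taking the infimum over $(\Lambda,\eta)$, we conclude that
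\[
\Gamma_{j-1}\leq(1-\pi_j/8)\Gamma_j+6\kappa\delta_j.
\]
Since $\psi_j\geq1$, we have $\pi_j\geq e^{-c\psi_j^2}$ for some $c=c(\gamma)$. Since $\eps_j\to0$, it follows that $\delta_j/\pi_j\to0$. Thus, for all large $j$,
\begin{equation}\label{gain}
\Gamma_{j-1}\leq(1-\pi_j/16)\Gamma_j.
\end{equation}

\emph{Step 3: conclusion.}
By \eqref{gain} and \eqref{upper}, for all large $j$,
\[
\frac1{\Gamma_{j-1}}-\frac1{\Gamma_j}\geq\frac{\pi_j}{16\Gamma_j}\geq\frac{e^{-(c+1)\psi_j^2}}{16C}.
\]
The left-hand side has a finite sum, which contradicts \eqref{sum}. So $\Gamma_j=0$ for every $j$, that is, $w(t_j,\cdot,\cdot)=0$. Proposition~\ref{twopoint} with $\Lambda=\theta=h=0$ now gives $w=0$ at all times. Hence $u$ depends on $t$ only, and by its equation it is constant.
\end{proof}

Every $a(t)=o(\sqrt{t\log\log t})$ satisfies \eqref{test}, because the integrand is then eventually at least $1/(t\log t)$. In particular, bounded space-time harmonic maps into $N$ are always constant. We also obtain the following version of Cheng's theorem.

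\begin{corollary}\label{cheng}
Assume \eqref{srf}. Let $\mathfrak d(t,\cdot)\geq0$ be $L$-Lipschitz for $d_t$, with $\E[\mathfrak d(t,X_t)]\leq L\sqrt{1+t}$. Let $u$ be space-time harmonic and $o\in N$. Suppose that for each $\eps>0$ there is $C_\eps$ with
\[
\dist_N\bigl(u(t,p),o\bigr)\leq C_\eps+\eps\Bigl(\mathfrak d(t,p)+\sqrt{t\log\log(t+3)}\Bigr)\qquad\text{for all }t,p.
\]
Then $u$ is constant.
\end{corollary}

\begin{proof}
We have $\mathfrak d(t,p)\leq L\beta_t(p)+L\sqrt{1+t}$. Let $\eps=\eps(t)$ decrease to $0$ so slowly that $C_{\eps(t)}=O(\sqrt{1+t})$. Then \eqref{hyp} holds with $L\eps(t)$ in place of $\eps(t)$ and with some non-decreasing $a(t)=o(\sqrt{t\log\log t})$.
\end{proof}

\begin{remark}
By \eqref{variance} there are always points $z_t$ with $\E[d_t(z_t,X_t)^2]\leq3mt$, analogous to the centres of \cite{Bamler}. Corollary~\ref{cheng} applies to $\mathfrak d=d_t(z_t,\cdot)$ with no further hypothesis on the flow.

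It also contains \cite[Theorem~2.1]{KS}. There $\mathfrak d=\sqrt{4\tau\ell}$, with $\ell$ the reduced distance and $t=2\tau$, and the growth condition is $o(\mathfrak d+\sqrt t)$. The additional hypotheses of that theorem give $\LL\mathfrak d^2\leq m$ and $|\nabla\mathfrak d|^2\leq3$ for $t>0$; see \cite[Lemmas~3.1 and 3.2]{KS}, with Calabi's argument at the cut locus. By \eqref{dynkin}, the corollary applies after moving the origin of time to any $s>0$.
\end{remark}

\subsection{Space-time harmonic maps of controlled growth around a fixed point}

By a \emph{growth function} we mean a continuous, concave, non-decreasing function $\varphi\colon\R_+\to(0,\infty)$. We say that $u$ \emph{has growth $\varphi$ at $x$} if there is a constant $C$ such that
\[
\dist_N\bigl(u(t,p),u(0,x)\bigr)\leq C\varphi\bigl(d_t(x,p)\bigr)\qquad\text{for all }t\geq0,\ p\in M.
\]

\begin{theorem}[cf.\ {\cite[Theorem~4.1]{GPT}} for $\varphi(r)=o(\sqrt r)$]\label{main}
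Let $m\geq2$ and let $\varphi$ be a growth function. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] The function $\varphi$ satisfies \eqref{test}.
\item[\rm(ii)] Let $(M,g(t))_{t\geq0}$ be any complete, connected, $m$-dimensional backward super Ricci flow whose Ricci curvature is bounded above on $\{(t,p):d_t(x,p)\leq r_0\}$, for some $x\in M$ and $r_0>0$. Then every space-time harmonic map into a Cartan--Hadamard manifold which has growth $\varphi$ at $x$ is constant.
\end{enumerate}
More generally, assume {\rm(i)}, \eqref{srf}, and \eqref{local} for all $t\geq0$ with fixed $r_0,K$. Then a space-time harmonic map $u$ is constant as soon as
\begin{equation}\label{weak}
\dist_N\bigl(u(t,p),u(t,x)\bigr)\leq C\varphi\bigl(t+d_t(x,p)\bigr)\qquad\text{for all }t,p.
\end{equation}
\end{theorem}

\begin{proof}
Growth $\varphi$ at $x$ implies \eqref{weak}, so the last assertion contains (i)$\Rightarrow$(ii). To prove it, note that \eqref{speed} and \eqref{betarho} give $t+\rho(t,p)\leq\beta_t(p)+C_1(1+t)$. By concavity, $\varphi(r)\leq\varphi(r')(1+r/r')$ for all $r\geq0$ and $r'>0$. Hence
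\[
\varphi\bigl(t+\rho(t,p)\bigr)\leq(1+C_1)\,\varphi(1+t)+\frac{\varphi(1+t)}{1+t}\,\beta_t(p).
\]
The function $\varphi(r)/r$ is non-increasing, and its limit is $0$ because otherwise \eqref{test} would fail. Also $\varphi(1+t)\leq2\varphi(t)$ for $t\geq1$, so constant multiples of $\varphi(1+t)$ satisfy \eqref{test}. Theorem~\ref{intrinsic} applies.

The implication (ii)$\Rightarrow$(i) is Theorem~\ref{sharp}(a) below.
\end{proof}

\begin{corollary}
Let $(g(t))_{t\leq T}$ be complete metrics on a connected manifold, with $\partial_tg\geq-\Ric$. Suppose that the Ricci curvature is bounded above on $\{(t,p):d_t(x,p)\leq r_0\}$ for some $x$ and $r_0>0$. Let $u\colon(-\infty,T]\times M\to N$ solve $\partial_tu=\frac12\Delta_{g(t)}u$, and suppose that
\[
\dist_N\bigl(u(t,p),u(T,x)\bigr)\leq\varphi\bigl(d_t(x,p)\bigr)
\]
for a locally bounded function $\varphi(r)=o(\sqrt{r\log\log r})$. Then $u$ is constant.
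\end{corollary}

\begin{proof}
Let $\varphi_0$ be a growth function which is asymptotic to $\sqrt{r\log\log r}$. For each $\eps>0$ there is $C_\eps\geq1$ with $\varphi\leq C_\eps+\eps\varphi_0$. The infimum over $\eps$ of these majorants is concave and $o(\varphi_0)$, so it satisfies \eqref{test}. Reverse time and apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
The function $\varphi_0$ itself violates \eqref{test} for $c=2$. Dimension one is exceptional: if $m=1$ and $Z=0$, then $\LL\rho^2\leq1$, and Corollary~\ref{cheng} with $\mathfrak d=\rho$ shows that sublinear growth suffices.

For time-independent $g$ and $Z$, condition \eqref{local} always holds. Theorem~\ref{main} then gives the Liouville property under \eqref{test} for harmonic maps with drift whenever the Bakry--\'Emery curvature $\Ric-\Lie_Zg$ is non-negative; compare \cite{Brighton,KLLS}.
\end{remark}

\section{Sharpness}

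\begin{theorem}\label{sharp}
Let $\varphi$ be a growth function. In each of the cases {\rm(a)--(c)} there are a complete $m$-dimensional backward super Ricci flow of non-negative sectional curvature and a non-constant real-valued space-time harmonic function $u$ on it, with the stated properties.
\begin{enumerate}
\item[\rm(a)] If \eqref{test} fails and $m\geq2$, the curvature is bounded uniformly in space and time, and $u$ has growth $\varphi$ at some point.
\item[\rm(b)] If \eqref{test} fails and $m\geq5$, the curvature is bounded uniformly in space and time, and $u$ has growth $\varphi$ at every point.
\item[\rm(c)] If $\varphi$ is unbounded and $m\geq3$, the curvature is bounded on bounded time intervals, and $u$ has growth $\varphi$ at some point.
\end{enumerate}
Moreover, if \eqref{test} fails and $m\geq3$, there is a complete $m$-manifold with a function $f_*$ such that $\Ric+\Hess f_*\geq0$ and $\Delta u=\langle\nabla f_*,\nabla u\rangle$ has a non-constant solution of growth $\varphi$.
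\end{theorem}

By (c) and Theorem~\ref{intrinsic}, if the curvature bound near $x$ is dropped from Theorem~\ref{main}, then for $m\geq3$ the Liouville property holds exactly for bounded $\varphi$.

Taking products with flat tori, it suffices to treat the lowest dimension in each case. We construct examples with a drift $Z$. On bounded time intervals the metrics will be uniformly equivalent and $Z$ will be bounded, so Remark~\ref{gauge} applies. The point $x$ will be a zero of $Z$, so the growth at $x$ is unchanged when the drift is removed.

\subsection{Construction of space-time harmonic functions}

In our examples Brownian motion is carried away from $x$ inside a channel whose half-width is comparable to $\varphi$, and $u$ is modelled on the coordinate across the channel.

For $A\geq3/\varphi(0)$, the function $\min\{1+r/2,A\varphi(\max\{r,0\})\}$ is concave on $\R$. Let $W$ be its convolution with a smooth even probability density supported in $[-1,1]$. Then $W$ is smooth and concave, $0\leq W'\leq1/2$, and $W(r)=1+r/2$ for $r\leq3$. Moreover
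\begin{equation}\label{W}
\tfrac12\min\{1+r/2,A\varphi(r)\}\leq W(r)\leq A\varphi(r),\qquad r\geq0.
\end{equation}
We also fix a smooth convex function $\Theta$ with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1/2$ on $[1,\infty)$. Let $R$ be a three-dimensional Bessel process.

\begin{lemma}\label{bessel}
Suppose that \eqref{test} fails, and let $c_0\in(0,1]$. If $A$ is large enough, then almost surely $R_t<W(c_0t)$ for all large $t$.
\end{lemma}

\begin{proof}
Since $\varphi$ is monotone, $\sum_j\exp(-c\varphi(2^j)^2/2^j)<\infty$ for some $c$. In particular $\varphi$ and $W$ are unbounded. By concavity, $\lambda_j:=W(c_02^j)/2\geq c_0W(2^j)/2$. A three-dimensional Brownian motion moves a distance $\lambda_j$ before time $2^{j+1}$ with probability at most $6\exp(-\lambda_j^2/(12\cdot2^j))$. By \eqref{W} this is summable for large $A$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{construct}
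Assume \eqref{srf}. Let $\iota$ be an involution of $M$ preserving $g(t)$ and $Z(t)$, such that the complement of its fixed point set is the disjoint union of an open set $M^+$ and $\iota(M^+)$. Let $y>0$ and $F$ be smooth functions on $\R_+\times M^+$, and let $S=F+\nu y$ with a constant $\nu>0$. Suppose that:
\begin{enumerate}
\item[\rm(1)] $0\leq S\leq C(1+\rho)$ and $\LL y\leq0$, and $\LL S\leq0$ wherever $y\geq W(F)+1$.
\item[\rm(2)] There are a diffusion $X'$ on a manifold $M'$ and an open set $O\subset M'$ such that an open part of $\R_+\times M^+$ has the form
\[
I=\{(t,p',y):\ p'\in O,\ 0<y<W(F(t,p'))\}.
\]
In $I$, the function $F$ does not depend on $y$, and $X$ moves as $X'$ together with an independent standard Brownian motion $y$.
\item[\rm(3)] If $R$ is independent of $X'$, then almost surely $X'_t\in O$ and $R_t<W(F(t,X'_t))$ for all large $t$.
\end{enumerate}
Then there is a non-constant space-time harmonic function $u$ with growth $\varphi$ at $x$. If all data are independent of time, so is $u$.
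\end{lemma}

\begin{proof}
On $M^+$ put $\bar u=\min\{y,W(S)+1\}>0$. Where $W(S)+1\leq y$, we have $y\geq W(F)+1$, and so
\[
\LL\,W(S)=W'(S)\LL S+\tfrac12W''(S)|\nabla S|^2\leq0.
\]
Thus $\LL\bar u\leq0$ on $M^+$. Extend $\bar u$ to a function on $M$ which is odd under $\iota$, and let $u_T(t,\cdot)=P_{t,T}\bar u(T,\cdot)$. This is finite by \eqref{speed}, and it is odd. If $\zeta$ is the exit time from $M^+$, the strong Markov property therefore gives
\[
u_T(t,p)=\E_{t,p}\bigl[\bar u(T,X_T);\,T<\zeta\bigr],\qquad p\in M^+.
\]
By \eqref{dynkin} and the Markov property, on $M^+$ we have $0\leq u_T\leq\bar u$, and $u_T$ is non-increasing in $T$. Each $u_T$ solves $\LL u_T=0$ for $t<T$. By interior parabolic estimates, $u=\lim_{T\to\infty}u_T$ is a smooth solution. It is independent of time if the data are, since $u_T$ then depends on $T-t$ only. Also $|u|\leq W(C(1+\rho))+1\leq C'\varphi(\rho)$ by \eqref{W} and concavity.

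It remains to show that $u\not\equiv0$; being odd, $u$ is then non-constant. By (3) and the Markov property there is a starting point $(t_0,p',y_0)\in I$ from which $(t,X'_t,R_t)$ stays in $I$ forever with probability $\pi_0>0$. On $I$ we have $\bar u=y$. The Bessel process is the $h$-transform, with $h(y)=y$, of Brownian motion killed at $0$. Hence
\[
u_T(t_0,p',y_0)\geq\E_{t_0,p',y_0}\bigl[y_T;\ (t,X_t)\in I\text{ for }t_0\leq t\leq T\bigr]\geq y_0\pi_0
\]
for all $T>t_0$.
\end{proof}

\subsection{A surface with a conical end}

\begin{proof}[Proof of Theorem~\ref{sharp}\,{\rm(a)}]
Let $M=\C$ and $x=0$. Off the negative real axis define real functions $F,y$ by $F+iy=z^{3/4}$. The metric
\[
g_0=dF^2+dy^2=\tfrac9{16}|z|^{-1/2}|dz|^2
\]
is a flat cone metric on $\C\setminus\{0\}$. Put
\[
H=F/4-\Theta\bigl(|y|-W(F)\bigr).
\]
On each open half-plane, $H$ is a smooth concave function of $(F,y)$ with $|dH|_{g_0}\leq1$. Near the positive real axis, $H=F/4$. On the part of the negative real axis where $|z|\geq3$, we have $|y|=-F>3/2$ and so $|y|-W(F)>1$. Near that part, therefore,
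\[
H=\frac{F-|y|}2+\text{const}=-\frac{\operatorname{Re}\,(-z)^{3/4}}{\sqrt2}+\text{const},
\]
which is affine in the flat coordinate $(-z)^{3/4}$. Hence $H$ is smooth, with $\Hess_{g_0}H\leq0$, on $\{|z|\geq3\}$.

We now round off the vertex. Let $k\geq0$ be a smooth radial function on $\C$, non-increasing in $|z|$, positive exactly for $|z|<5$, and with Euclidean integral $\pi/2$. Let $\lambda$ be a smooth radial solution of $-\Delta_{\text{eucl}}\lambda=k$. For $|z|\geq5$ it equals $-\frac14\log|z|$ plus a constant, so we can normalize it so that $g=e^{2\lambda}|dz|^2$ equals $g_0$ there. The metric $g$ is complete, with Gauss curvature $K_g=e^{-2\lambda}k$. Write $g=e^{2\mu}g_0$ off the origin. For $3\leq\varrho=|z|\leq5$ we have
\[
0\leq\varrho\,\mu'(\varrho)=\int_\varrho^5s\,k(s)\,ds\leq8k(\varrho).
\]
Thus $|d\mu|_{g_0}\leq CK_g$ on $\{|z|\geq3\}$.

Let $\chi$ be a smooth radial function with values in $[0,1]$, equal to $0$ for $|z|\leq3$ and to $1$ for $|z|\geq4$. Put $Y=\chi\grad_{g_0}H$. Since $K_g$ has a positive lower bound on the support of $d\chi$,
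\[
\Lie_Yg=e^{2\mu}\bigl(2\chi\Hess_{g_0}H+d\chi\otimes dH+dH\otimes d\chi+2(Y\mu)g_0\bigr)\leq C_1K_g\,g,
\]
with a constant $C_1\geq1$ which does not depend on $A$. So the time-independent pair $g$, $Z=Y/C_1$ satisfies \eqref{srf}. The field $Z$ is bounded and vanishes at $x$.

We apply Lemma~\ref{construct} with $\iota(z)=\bar z$, $M^+=\{\operatorname{Im}z>0\}$ and $S=F+y$. On $M^+$ we have $0\leq S\leq C(1+\rho)$. The functions $F$ and $y$ are $g$-harmonic there, because $g$ is conformal to $g_0$. Hence $\LL y=-\chi\Theta'/C_1\leq0$, and where $y\geq W(F)+1$,
\[
\LL S=\frac{\chi}{C_1}\Bigl(\frac14+\frac{W'(F)}2-\frac12\Bigr)\leq0.
\]
This is (1). Condition (2) holds with $M'=\R$, coordinate $F$, and $O=(4,\infty)$, where $X'$ is Brownian motion with constant drift $1/(4C_1)$. Condition (3) follows from Lemma~\ref{bessel} with $c_0=1/(5C_1)$, once $A$ is large.
\end{proof}

\subsection{Products of Hamilton's cigar}

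Let $\Sigma=\R^2$ with the cigar metric $g_\Sigma=|dz|^2/(1+|z|^2)$, and let $f=\frac12\log(1+|z|^2)$. The gradient of $f$ is the Euler vector field $E$, and $f$ is at most the distance from the origin. We have
\begin{equation}\label{cigar}
\Ric=2\Hess f=\frac{2g_\Sigma}{1+|z|^2},\qquad\tfrac12\Delta f+|\nabla f|^2=1,\qquad|\nabla f|\leq1.
\end{equation}

\begin{proof}[Proof of the remaining parts of Theorem~\ref{sharp}]
Let $M=\Sigma^n\times\R$, with coordinates $(z_1,\dots,z_n,y)$ and with $x$ the origin. Let $\delta(t)>0$ be smooth and non-increasing, and let $v_i(t)\leq1/2$ be smooth. Write $f_i=f(z_i)$ and put
\[
g(t)=\delta^2\sum_{i=1}^ng_{\Sigma,i}+dy^2,\qquad F=\delta\sum_{i=1}^nf_i,\qquad U=\Theta\bigl(|y|-W(F)\bigr).
\]
The function $U$ is smooth because $W(F)\geq1$. With gradients taken for $g(t)$, define
\[
Z=\sum_iv_i\nabla f_i-\delta^{-1}\nabla U=\delta^{-2}\sum_i(v_i+\Theta'W')E_i-\delta^{-1}\Theta'\sgn(y)\,\partial_y.
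\]
Since $\Theta$ is convex and non-decreasing and $W$ is concave, $\Hess U\geq-\Theta'W'\Hess F$. Also $0\leq\Theta'W'\leq1/4$. By \eqref{cigar},
\[
\Lie_Zg\leq2\sum_i(v_i+\Theta'W')\Hess f_i\leq\Ric.
\]
As $\partial_tg\leq0$, inequality \eqref{srf} holds.

Let $\iota$ be the reflection in $y$, let $M^+=\{y>0\}$, and put $S=F+2ny$. On $M^+$ we have $\LL y=-\Theta'/\delta$ and, by \eqref{cigar}, $\LL F\leq n/\delta$. This gives condition (1) of Lemma~\ref{construct}. Condition (2) holds with $O=M'=\Sigma^n$, where $X'$ has generator $\delta^{-2}\sum_i(\frac12\Delta_{\Sigma,i}+v_iE_i)$.

To check (3), let $\sigma(t)=\int_0^t\delta(s)^{-2}ds$. Whenever $v_i=1/2$, the drift of $f_i(X'_t)$ is at least $\delta^{-2}/2$. Its martingale part has quadratic variation at most $\sigma(t)$ at all times, and so is almost surely $o(\sigma(t))$. We now make three choices of the parameters.

\emph{The weighted manifold.}
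Take $n=1$, $\delta=1$ and $v_1=1/2$. Then $F(X'_t)\geq t/5$ for large $t$, and Lemma~\ref{bessel} gives (3). The data are independent of time, and $Z=-\frac12\nabla f_*$ with $f_*=2U-f_1$. This proves the last assertion of the theorem.

\emph{Part} (b).
Take $n=2$ and $\delta=1$. We reverse the drift briefly and strongly on the two cigars in turn. Let $v_i=1/2$ except on the intervals $J_j=[2^j,2^j+1]$ with $j\geq1$ and $j\equiv i\pmod2$. On these intervals arrange that
\[
\int_{J_j}(v_i+1/2)\,dt\leq-2^{j+2}.
\]
For each large $t$, one of $v_1,v_2$ equals $1/2$ throughout $[t/2+1,t]$. As $f\geq0$, it follows that $F(X'_t)\geq t/4-o(t)$. So Lemma~\ref{bessel} again gives (3).

On the other hand, $\int_0^t(v_i+1/2)\,ds\leq5$ for all $t$. Along an integral curve of $Z$ we therefore have $|z_i(t)|\leq e^5|z_i(0)|$, while $|y|$ does not increase. Thus every integral curve is bounded. For the flow $\Phi_t^*g$ this says that each point stays at bounded distance from $x$ for all time. Since $\varphi$ is concave, growth $\varphi$ at $x$ implies growth $\varphi$ at every point.

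\emph{Part} (c).
Take $n=1$, $v_1=1/2$ and any admissible $A$. Since $W$ is unbounded, there is a smooth convex function $r(t)$ with $r(0)\geq1$, $r'(0)\geq1$ and $W(r(t)/3)\geq t$. Put
\[
e(t)=\int_t^\infty r(s)^{-2}ds,\qquad\delta=re.
\]
Convexity gives $e\leq1/(rr')$, so $\delta'=r'e-1/r\leq0$. Moreover $\delta^{-2}=(1/e)'$, so $\sigma=1/e-1/e(0)$ and $\delta\sigma/r\to1$. Hence $F(t,X'_t)\geq r(t)/3$ for large $t$. Since $R_t<t$ for large $t$, condition (3) holds.
\end{proof}

\begin{remark}
Two variants are not decided here. For $2\leq m\leq4$ we do not know whether \eqref{test} remains necessary when growth $\varphi$ is required at every point. Our examples are super Ricci flows, and we do not know the exact threshold within the smaller class of Ricci flows, where Theorem~\ref{main} gives a sufficient condition.
\end{remark}

\end{document}
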